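\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{Uniform Convergence of Random Fourier Quadratic Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition on the coefficients for
$\sum a_{mn}\xi_m\xi_ne^{i(ms+nt)}$ to converge uniformly almost surely.
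This settles a problem that goes back to Ledoux and Marcus (1986). The
condition is the same for Gaussian variables, random signs and every other
non-degenerate symmetric law of finite variance, which is no longer so for
cubic forms. Two general results are proved on the way: Fernique's inequality
for vector valued random Fourier series holds for arbitrary independent
symmetric coefficients, and Belyaev's dichotomy holds for stationary Gaussian
chaos of every order.
\end{abstract}

\section{Introduction}

Let $G$ be a compact metrizable abelian group with Haar probability $\lambda$
and $(\chi_n)_{n\ge1}$ a sequence of distinct characters. Let $(\xi_n)_{n\ge1}$
be independent symmetric real random variables and $a=(a_{mn})$ a square
summable complex matrix with zero diagonal. We ask when the forms
\begin{equation}\label{eq:X}
 X_N(s,t)=\sum_{m,n\le N}a_{mn}\xi_m\xi_n\chi_m(s)\chi_n(t),\qquad (s,t)\in G^2,
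\end{equation}
converge uniformly a.s. The basic case is the circle, with $\chi_n(t)=e^{int}$,
an upper triangular $a$, and Gaussian or Rademacher $\xi_n$.

The answer is Theorem~\ref{thm:main}. Its criterion is introduced in
Subsection~\ref{sub:setup}, and earlier work is described in
Subsection~\ref{sub:lit}.

\subsection{Entropy Functionals and Condition $R_\beta$}\label{sub:setup}

The letters $c,C$ stand for positive universal constants, which may change from
line to line, and $A\asymp B$ means $cA\le B\le CA$. The supremum norm of a
function is $\|\cdot\|$. Sequences are multiplied coordinatewise,
$\chi(t)=(\chi_n(t))_n$, and $\ip{b}{x}=\sum_nb_nx_n$. We write
$a(x,y)=\sum a_{mn}x_my_n$. A Rademacher sequence independent of all other
variables is denoted by $\eps=(\eps_n)$. A pseudo-seminorm is a seminorm that
may take the value $\infty$.

For a finitely supported complex sequence $b$ and $l\ge0$ put
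\[
 d_b(t)=\|b(\chi(t)-1)\|_2,\qquad
 r_l(b)=\min\{r\ge0:\lambda(d_b\le r)\ge e^{-2^l}\},
\]
and define the entropy functional
\[
 \I(b)=\|b\|_2+\sum_{l\ge0}2^{l/2}r_l(b)
 \asymp\|b\|_2+\int_0^\infty\sqrt{-\log\lambda(d_b\le r)}\,dr .
\]
It is homogeneous, and it is a non-decreasing function of the moduli $|b_n|$.
The theorem of Marcus and Pisier \cite{MP} (see also \cite[Chapter~7]{Tal})
states that
\begin{equation}\label{eq:MP}
 \I(b)\asymp\E\Big\|\sum_nb_n\eps_n\chi_n\Big\|.
\end{equation}
In particular $\I$ is equivalent to a norm. Its polar set is
\[
 K=\{x:|\ip{b}{x}|\le\I(b)\text{ for all finitely supported }b\}.
\]
Up to constants, $K$ is the unit ball of the Fourier multipliers from $L^2(G)$
into the Orlicz space $\exp(L^2)$; see \cite[Chapter~VI]{MP}. We shall not need
this description.

\begin{definition}
For a finitely supported matrix $a$, let $\operatorname{row}(a)$ and
$\operatorname{col}(a)$ be the sequences of $\ell^2$-norms of its rows and of
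its columns, and set
\begin{equation}\label{eq:J}
 \J(a)=\I(\operatorname{row}(a))+\I(\operatorname{col}(a))
       +\sup_{x,y\in K}|a(x,y)|.
\end{equation}
For general $a$ set $\J(a)=\sup_N\J(a^N)$, where $a^N$ is the restriction of $a$
to $m,n\le N$.
\end{definition}

For example, if the characters form a Sidon set, then $\I$ is equivalent to the
$\ell^1$-norm, and the last term of \eqref{eq:J} is equivalent to the norm of
$a\colon\ell^\infty\to\ell^1$. For $\chi_n(t)=e^{int}$, the Salem--Zygmund
estimates \cite{SZ} give
\begin{equation}\label{eq:SZ}
 \I(b)\le C\sqrt{\log k}\,\|b\|_2
 \quad\text{if $b$ is supported on $k\ge2$ consecutive integers},
\end{equation}
and the two sides are comparable if $b$ is constant there. So in this case the
last term of \eqref{eq:J} is at most
$C\sum_{j,k}2^{(j+k)/2}\|a_{I_j\times I_k}\|_{\ell^2\to\ell^2}$, where
$I_j=\{n:2^{2^j}\le n+1<2^{2^{j+1}}\}$.

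\medskip\noindent\textbf{Condition $R_\beta$.} For $\beta>0$, we say that
$(\xi_n)$ satisfies $R_\beta$ if
\[
 \E\xi_n^2=1\quad\text{and}\quad\E|\xi_n|\ge\beta\qquad\text{for all }n.
\]
After scaling, every non-degenerate i.i.d.\ sequence of finite variance
satisfies $R_\beta$ for some $\beta$. We shall see that under this condition
\eqref{eq:X} converges uniformly a.s.\ exactly when $\J(a)<\infty$. The next
proposition, proved in Section~\ref{sec:proofs}, shows that the last term of
\eqref{eq:J} is needed, and that no criterion for cubic forms can be
independent of the law.

\begin{proposition}\label{pro:ex}
Let $G$ be the circle and $\chi_n(t)=e^{int}$.
\begin{enumerate}
\item[(i)] There is an upper triangular $a$ for which
$\I(\operatorname{row}(a^N))$ and $\I(\operatorname{col}(a^N))$ are bounded but
$\J(a)=\infty$.
\item[(ii)] There is a square summable array $(a_{kmn})$ such that
\[
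 \sum_{k<m<n\le N}a_{kmn}\xi_k\xi_m\xi_ne^{i(kr+ms+nt)}
\]
converges uniformly a.s.\ for Rademacher $\xi_n$, while for standard Gaussian
$\xi_n$ the pointwise limit is a.s.\ unbounded on any given countable dense
subset of $G^3$.
\end{enumerate}
\end{proposition}

\subsection{Results on Random Fourier Series and Chaos}\label{sub:lit}

For linear series $\sum b_n\xi_n\chi_n$, boundedness implies uniform
convergence by Billard \cite{Bil}. The corresponding dichotomy for stationary
Gaussian processes is due to Belyaev \cite{Bel}. Marcus and Pisier \cite{MP},
building on the Dudley--Fernique theorem, characterize uniform convergence
under $R_\beta$, and Talagrand \cite[Chapter~7]{Tal} treats all independent
symmetric scalar coefficients.

Ledoux and Marcus \cite{LM} take up the question for the Gaussian and
Rademacher forms \eqref{eq:X}. They obtain sufficient conditions and necessary
conditions, but no characterization, and we know of none in the later
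literature. The shape of \eqref{eq:J} resembles Lata{\l}a's moment estimate
\cite{Lat} for a single quadratic form. Two-sided moment estimates for Gaussian
chaos in Banach spaces have recently been proved in \cite{BMM} and \cite{Zhao}.
They contain the expected norm as one of their terms, and that is the quantity
we have to compute.

For Gaussian Fourier series with coefficients in a Banach space, Fernique
reduces the expected supremum to the expected norm at one point and to scalar
series; see \cite[Section~13.4]{LT}. He asked whether the same holds for random
signs. This question motivated the Bernoulli conjecture, and Bednorz and
Lata{\l}a answer it in \cite[Theorem~8.1]{BL}; see also \cite{Bed}.
Theorem~\ref{thm:fer} below extends the inequality to all independent symmetric
random vectors. Its proof relies on the main theorem of \cite{BL}. It also
borrows the convexity argument of Bednorz and Martynek \cite{BM} and
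Talagrand's truncated distances and chaining \cite[Chapters~7, 9 and~11]{Tal}.
What we add is a chaining that runs over the dual ball and the group together.

The overall method comes from Basse-O'Connor \cite{Bas}. One starts from an
inequality for $\ell^k_\infty$-valued polynomials whose constant does not depend
on $k$, writes a lower semicontinuous seminorm as a countable supremum of
functionals, and passes to the limit. Convergence in norm is never assumed.
That matters here, because convergence in norm is what we want to prove. We use
the method in Theorem~\ref{thm:fer}, in Lemma~\ref{lem:int}, and through that
lemma in both directions of Theorem~\ref{thm:main}.

\section{Main results}

We begin with the inequality in $\ell^k_\infty$. Its proof is given in
Section~\ref{sec:proofs}.

\begin{lemma}\label{lem:key}
Let $T$ be a finite set and $y_1,\dots,y_N$ independent symmetric random
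elements of $\C^T$. Then
\[
 \E\max_{u\in T}\Big\|\sum_ny_n(u)\chi_n\Big\|
 \le C\Big(\E\max_{u\in T}\Big|\sum_ny_n(u)\Big|
 +\max_{u\in T}\E\Big\|\sum_ny_n(u)\chi_n\Big\|\Big).
\]
\end{lemma}

\begin{theorem}\label{thm:fer}
Let $F$ be a separable metrizable locally convex space over $\C$ and $\Phi$ a
lower semicontinuous pseudo-seminorm on $F$. Let $Z_1,\dots,Z_N$ be independent
symmetric random elements of $F$. Then
\[
 \E\sup_{t\in G}\Phi\Big(\sum_n\chi_n(t)Z_n\Big)\asymp
 \E\,\Phi\Big(\sum_nZ_n\Big)
 +\sup_{u\in F^*,\,|u|\le\Phi}\E\Big\|\sum_nu(Z_n)\chi_n\Big\|.
\]
\end{theorem}

\begin{proof}
Each term on the right is at most the left-hand side. By the Hahn--Banach
theorem and the Lindel\"of property \cite[Lemma~2.5]{Bas}, there are continuous
real linear functionals $f_j$ with $\Phi=\sup_j|f_j|$. The functionals
$u_j(z)=f_j(z)-if_j(iz)$ belong to $F^*$ and satisfy $\Phi=\sup_j|u_j|$. Apply
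Lemma~\ref{lem:key} with $T=\{u_1,\dots,u_k\}$ and $y_n(u)=u(Z_n)$, and let
$k\to\infty$.
\end{proof}

We need one more property of $\I$. It is a form of a concavity argument used in
\cite{MP}.

\begin{lemma}\label{lem:conc}
Let $b$ be a random vector in $\C^N$ with square integrable, possibly
dependent, coordinates, and let $\sigma_n=(\E|b_n|^2)^{1/2}$. Then
\[
 c\,\I\big((\E|b_n|)_n\big)\le\E\,\I(b)\le C\,\I(\sigma).
\]
\end{lemma}

\begin{proof}
Since $\I(b)=\I((|b_n|)_n)$ and $\I$ is equivalent to a norm, the first bound
is Jensen's inequality. Let $R_l^2$ be the average of $d_b^2$ over
$\{d_\sigma\le r_l(\sigma)\}$. As $\E d_b^2=d_\sigma^2$, we have
$\E R_l\le r_l(\sigma)$. Markov's inequality gives
$\lambda(d_b\le2R_l)\ge\frac34e^{-2^l}\ge e^{-2^{l+1}}$, so
$r_{l+1}(b)\le2R_l$. Together with $r_0(b)\le2\|b\|_2$ this proves the second
bound.
\end{proof}

For integrable $\xi=(\xi_1,\dots,\xi_N)$ define a non-random seminorm on $\C^N$
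and its polar set by
\[
 |b|_\xi=\E\Big\|\sum_nb_n\xi_n\chi_n\Big\|,\qquad
 K_\xi=\{x\in\C^N:|\ip{b}{x}|\le|b|_\xi\text{ for all }b\}.
\]
Then $|b|_\xi=\sup_{x\in K_\xi}|\ip bx|$. Hence Theorem~\ref{thm:fer}, with
$Z_n$ equal to $\xi_n$ times the $n$th unit vector, shows that every seminorm
$\Phi$ on $\C^N$ satisfies
\begin{equation}\label{eq:fer}
 \E\sup_{t\in G}\Phi(\xi\chi(t))\asymp\E\,\Phi(\xi)+\sup_{x\in K_\xi}\Phi(x).
\end{equation}

\begin{theorem}\label{thm:est}
Let $a$ be an $N\times N$ matrix with zero diagonal, and let the $\xi_n$ be
integrable. Then
\begin{equation}\label{eq:est}
 \E\|X_N\|\asymp\E|a\xi|_\xi+\E|a^{\mathsf T}\xi|_\xi
 +\sup_{x,y\in K_\xi}|a(x,y)|.
\end{equation}
If $R_\beta$ holds, then $c\beta^2\J(a)\le\E\|X_N\|\le C\J(a)$.
\end{theorem}

\begin{proof}
For $z,w\in\C^N$ let $D(z,w)$ be the function
$(s,t)\mapsto a(z\chi(s),w\chi(t))$, and put $B(z,w)=D(z,w)+D(w,z)$. Let $\xi'$
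be an independent copy of $\xi$. We first show that
\begin{equation}\label{eq:dec}
 \E\|X_N\|\asymp\E\|D(\xi,\xi')\|.
\end{equation}
The bilinear map $B$ is symmetric with zero diagonal and $2X_N=B(\xi,\xi)$. The
decoupling theorem \cite[Theorem~3.1.1]{dG} therefore gives
$\E\|X_N\|\asymp\E\|B(\xi,\xi')\|$, and this is at most $2\E\|D(\xi,\xi')\|$.
For the converse, note that for $r\in G$
\[
 B\big(\xi\overline{\chi(r)},\xi'\big)(s+r,t)
 =\sum_{m\ne n}a_{mn}\big(\xi_m\xi_n'
 +\xi_m'\xi_n\chi_m(r)\overline{\chi_n(r)}\big)\chi_m(s)\chi_n(t).
\]
By the contraction principle, the expected norm of this function is at most
$2\E\|B(\xi,\xi')\|$. Its average over $r$ is $D(\xi,\xi')$, since the
characters are distinct. This proves \eqref{eq:dec}.

Now condition on $\xi'$ and apply \eqref{eq:fer} to
$\Phi(z)=\sup_t|a(z,\xi'\chi(t))|$. We obtain
\[
 \E\|D(\xi,\xi')\|\asymp\E\sup_t|a(\xi,\xi'\chi(t))|
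 +\E\sup_t\sup_{x\in K_\xi}|a(x,\xi'\chi(t))|.
\]
The first term equals $\E|a^{\mathsf T}\xi|_\xi$. To the second we apply
\eqref{eq:fer} with $\Phi(w)=\sup_{x\in K_\xi}|a(x,w)|=|aw|_\xi$. This gives
\eqref{eq:est}.

Assume $R_\beta$. By symmetry and \eqref{eq:MP} we have
$|b|_\xi\asymp\E\,\I(b\xi)$, so Lemma~\ref{lem:conc} yields
$c\beta\,\I(b)\le|b|_\xi\le C\,\I(b)$. Thus
$c\beta K\subseteq K_\xi\subseteq CK$ on the first $N$ coordinates. The
$L^2$-norm of $(a\xi)_m$ is $\operatorname{row}(a)_m$, and its $L^1$-norm is at
least $c\beta\operatorname{row}(a)_m$ by the inequalities of Jensen and
Khintchine. Using Lemma~\ref{lem:conc} again,
\[
 c\beta^2\,\I(\operatorname{row}(a))\le\E|a\xi|_\xi\le C\,\I(\operatorname{row}(a)).
\]
The columns are treated in the same way.
\end{proof}

To pass to infinite matrices we have to handle processes that are only known to
be bounded. Let $(W(h))_{h\in H}$ be an isonormal Gaussian process over a real
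separable Hilbert space $H$, and let $(H_1,|\cdot|)$ be another such space.
Denote by $\Pi_d(H_1)$ the $L^2$-closure of the $H_1$-valued polynomials of
degree at most $d$ in finitely many $W(h)$. The Malliavin derivative $\nabla$
maps $\Pi_d(H_1)$ continuously into $\Pi_{d-1}(H\otimes H_1)$.

\begin{lemma}\label{lem:int}
Let $Y=(Y_s)_{s\in S}$ be a process with countable index set.
\begin{enumerate}
\item[(i)] Suppose that each $Y_s$ is real and is a limit in probability of
multi-affine polynomials of degree at most $d$ in one fixed sequence of i.i.d.\
bounded non-degenerate variables. If $\Phi$ is a lower semicontinuous
pseudo-seminorm on $\R^S$ and $\Phi(Y)<\infty$ a.s., then $\E\,\Phi(Y)<\infty$.
\item[(ii)] Suppose that $Y_s\in\Pi_d(H_1)$ for all $s$, where $d\ge1$, and that
$P(\sup_s|Y_s|<\infty)>0$. Then
\[
 \E\sup_s|\nabla Y_s|^2\le d^2\,\E\sup_s|Y_s|^2<\infty.
\]
\end{enumerate}
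\end{lemma}

\begin{proof}
Part (i) is contained in \cite[Theorem~2.7]{Bas}. For (ii) we run the same
argument with two other inequalities. Let $p\ne0$ be a Banach space valued
polynomial of degree at most $d$ in a finite-dimensional standard Gaussian
vector $g$. By Carbery and Wright \cite[Theorem~8]{CW},
\[
 P(\|p(g)\|\le\alpha)\le C_d\big(\alpha/\|p(g)\|_{L^2}\big)^{1/d},\qquad\alpha>0.
\]
Choose $\alpha$ with $P(\sup_s|Y_s|<\alpha)>0$. Approximate
$(Y_{s_1},\dots,Y_{s_k})$ in $L^2$ by polynomials $p=(p_1,\dots,p_k)$ with
values in $\ell^k_\infty(H_1)$. The inequality then bounds
$\E\max_{j\le k}|Y_{s_j}|^2$ by a number that does not depend on $k$ or on the
$s_j$. Hence $\E\sup_s|Y_s|^2<\infty$.

Let $g'$ be an independent copy of $g$. The map
$\theta\mapsto p(g\cos\theta+g'\sin\theta)$ is a trigonometric polynomial of
degree at most $d$ with values in $L^2(\ell^k_\infty(H_1))$, and its norm is
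constant. Bernstein's inequality at $\theta=0$ gives the second step in
\[
 \E\max_j|\nabla p_j(g)|^2\le\E\max_j|\nabla p_j(g)g'|^2
 \le d^2\,\E\max_j|p_j(g)|^2.
\]
The first step follows by integrating in $g'$. Pass to the $L^2$-limit and then
let $k\to\infty$.
\end{proof}

Let $\Gamma$ be a second countable locally compact abelian group and
$(U_t)_{t\in\Gamma}$ a strongly continuous orthogonal representation on $H$. For
$Y\in\Pi_d(H_1)$, let $Y_t$ be obtained from $Y$ by substituting $W(U_th)$ for
each $W(h)$. The process $(Y_t)_{t\in\Gamma}$ is strictly stationary and
$L^2$-continuous. We call it a \emph{stationary Gaussian chaos}. For $d=1$ and
$H_1=\R$ the following is Belyaev's theorem. The proof adapts the oscillation
argument of It\^o and Nisio \cite{IN}. Oscillations of a chaos are random in
general, and an induction on the order shows that here they are not.

\begin{theorem}\label{thm:bel}
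Let $(Y_t)$ be a stationary Gaussian chaos and $Q$ a countable dense subgroup
of $\Gamma$. Either $(Y_t)$ has a continuous version, or a.s.\
$\sup_{t\in V\cap Q}|Y_t|=\infty$ for every non-empty open set $V$.
\end{theorem}

\begin{proof}
We use induction on $d$, for all $H_1$ at once. The case $d=0$ is trivial.
Suppose that $d\ge1$ and that the second alternative fails. Then for some
non-empty open $V$ the supremum is finite with positive probability. By
Lemma~\ref{lem:int}(ii) and stationarity, the suprema of $|Y_t|$ and of
$|\nabla(Y_t)|$ over any relatively compact subset of $Q$ are square
integrable. We have
\[
 \nabla(Y_t)=(U_t\otimes\mathrm{Id})(\nabla Y)_t .
\]
So the induction hypothesis applies to $\nabla Y$, and $t\mapsto\nabla(Y_t)$
has a continuous version.

Fix an invariant metric $\rho$ on $\Gamma$. Let $(R_k)$ be a decreasing
sequence of non-empty subsets of $Q^2$, relatively compact in $\Gamma^2$, with
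$\sup_{R_k}\rho\to0$. Let $\psi\colon H_1\to\R$ be $1$-Lipschitz. We claim that
\begin{equation}\label{eq:const}
 \lim_k\sup_{(s,t)\in R_k}\psi(Y_s-Y_t)\quad\text{is a.s.\ constant}.
\end{equation}
The Gaussian Poincar\'e inequality, applied to maxima of finitely many
polynomials and then passed to the limit, gives
\[
 \operatorname{Var}\Big(\sup_{R_k}\psi(Y_s-Y_t)\Big)
 \le\E\sup_{R_k}|\nabla(Y_s)-\nabla(Y_t)|^2.
\]
The right-hand side tends to $0$ by dominated convergence, which proves
\eqref{eq:const}.

Below, all points lie in $Q$, and upper limits as $s\to t$ include $s=t$. For a
unit vector $v\in H_1$, the quantity
$\alpha_v=\limsup_{s\to t}(Y_s-Y_t,v)_{H_1}\ge0$ is constant by
\eqref{eq:const}, and it does not depend on $t$ by stationarity. Thus a.s.
\[
 \sup_{s\in V}(Y_s,v)_{H_1}\ge(Y_t,v)_{H_1}+\alpha_v\qquad\text{for all }t\in V.
\]
Taking the supremum over $t$ shows that $\alpha_v=0$. Use a countable dense set
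of vectors $v$ and local boundedness to conclude that a.s.\ $Y_s\to Y_t$ weakly
as $s\to t$. In the same way $\alpha=\limsup_{s\to t}|Y_s-Y_t|$ is a constant
not depending on $t$, and weak convergence gives
$\limsup_{s\to t}|Y_s|^2=|Y_t|^2+\alpha^2$. Taking suprema over $V$ again shows
that $\alpha=0$. Consequently
\[
 \kappa(r):=\E\sup_{\rho(s,0)<r}|Y_s-Y_0|\longrightarrow0\qquad\text{as }r\to0.
\]

For a non-empty relatively compact open set $O$ let
\[
 \omega(O)=\lim_{r\to0}\sup\{|Y_s-Y_t|:t\in O,\ \rho(s,t)<r\}.
\]
By \eqref{eq:const} this is a constant. If $O$ is a ball of small radius $r$
centred in $Q$, then $\omega(O)=\E\,\omega(O)\le2\kappa(2r)$. A general $O$ is
covered by finitely many such balls, and $\omega(O)$ is at most the largest of
their values. Hence $\omega(O)=0$. So the paths are a.s.\ locally uniformly
continuous on $Q$. By $L^2$-continuity, their extension to $\Gamma$ is a version
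of $(Y_t)$.
\end{proof}

We return to \eqref{eq:X}. Under $R_\beta$, the martingale $X_N(s,t)$ is bounded
in $L^2$ for each $(s,t)$. Let $X(s,t)$ be its limit, and fix a countable dense
subgroup $Q$ of $G$.

\begin{theorem}\label{thm:main}
Assume $R_\beta$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\J(a)<\infty$;
\item[(ii)] $X_N$ converges uniformly on $G^2$ a.s.;
\item[(iii)] $\sup_{Q^2}|X|<\infty$ a.s.
\end{enumerate}
In that case $X_N$ also converges in $L^1(P;C(G^2))$, and
\[
 c\beta^2\J(a)\le\E\sup_{Q^2}|X|\le C\J(a).
\]
\end{theorem}

\begin{proof}
Assume (i). Let $\gamma_n,\gamma_n'$ be complex variables whose real and
imaginary parts are all independent and standard Gaussian, and put
\[
 Y_N(s,t)=a^N(\gamma\chi(s),\gamma'\chi(t)).
\]
The pointwise $L^2$-limit $Y$ is a stationary Gaussian chaos on $G^2$ with
values in $\C=\R^2$. Replacing $\gamma,\gamma'$ by their real parts changes
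expected norms by a factor between $1/4$ and $1$, by the triangle inequality and
Jensen's inequality. So \eqref{eq:dec} and Theorem~\ref{thm:est} give
\[
 \E\|Y_N\|\asymp\J(a^N),\qquad\E\|Y_N-Y_{N'}\|\asymp\J(a^N-a^{N'}).
\]
By Fatou's lemma $\E\sup_{Q^2}|Y|<\infty$, and by Theorem~\ref{thm:bel} we may
regard $Y$ as an element of $L^1(P;C(G^2))$. The $Y_N$ are its conditional
expectations given $(\gamma_n,\gamma_n')_{n\le N}$, so they converge in that
space. It follows that
\[
 \E\|X_N-X_{N'}\|\le C\J(a^N-a^{N'})\longrightarrow0\qquad\text{as }N,N'\to\infty.
\]
A Banach space valued martingale that converges in $L^1$ converges a.s. This
proves (ii), and Theorem~\ref{thm:est} gives the stated bounds. Clearly (ii)
implies (iii).

Assume (iii). On real arrays $z=(z_{mn})_{m\ne n}$ define a lower
semicontinuous pseudo-seminorm by
\[
 \Psi(z)=\sup_N\E_\eps\Big\|\sum_{m\ne n,\ m,n\le N}
 z_{mn}a_{mn}\eps_m\eps_n\,\chi_m\otimes\chi_n\Big\|.
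\]
Write $\xi_n$ as $|\xi_n|$ times an independent sign and condition on the
moduli. Almost surely $\sum|a_{mn}\xi_m\xi_n|^2<\infty$, and
Lemma~\ref{lem:int}(i) applies to the real and imaginary parts of $X$ on $Q^2$
as functions of the signs. So $\sup_{Q^2}|X|$ has finite conditional
expectation. By Jensen's inequality, $\Psi((|\xi_m\xi_n|))<\infty$ a.s.

The Paley--Zygmund inequality gives $P(|\xi_n|\ge\beta/2)\ge\beta^2/4$. Hence,
on a larger probability space, there are i.i.d.\ variables
$\delta_n\in\{0,1\}$ of mean $\beta^2/4$ with $\delta_n\le2|\xi_n|/\beta$. For
$z_{mn}=\alpha_m\alpha_n$, each expectation in the definition of $\Psi$ is even
and convex in each $\alpha_n$, and so it is non-decreasing in $|\alpha_n|$.
Therefore $\Psi((\delta_m\delta_n))<\infty$ a.s. A second application of
Lemma~\ref{lem:int}(i) and Jensen's inequality give
\[
 (\beta^2/4)^2\,\Psi(\mathbf 1)\le\E\,\Psi((\delta_m\delta_n))<\infty,
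\]
where $\mathbf 1$ is the constant array. Theorem~\ref{thm:est} for Rademacher
variables now yields (i).
\end{proof}

In particular, the Gaussian and the Rademacher form with the same coefficients
converge uniformly a.s.\ or fail to do so together. It is essential for
Theorem~\ref{thm:est} that $s$ and $t$ vary independently. We do not claim a
coefficient criterion for the diagonal process $X(t,t)$.

\section{Proofs of Proposition~\ref{pro:ex} and Lemma~\ref{lem:key}}
\label{sec:proofs}

\begin{proof}[Proof of Proposition~\ref{pro:ex}]
(i) Let $b_1,b_1',b_2,b_2',\dots$ be non-negative $\ell^2$-unit vectors that are
supported and constant on successive disjoint intervals, of length $2^{j^6}$ for
$b_j$ and $b_j'$. Then $\I(b_j)\asymp\I(b_j')\asymp j^3$ by \eqref{eq:SZ}. For
$a=\sum_jj^{-5}b_j\otimes b_j'$, the row and column terms are at most
$C\sum_jj^{-2}$. Choose $x,y\in K$ supported on the $j$th pair of intervals with
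$|\ip{b_j}{x}|\ge cj^3$ and $|\ip{b_j'}{y}|\ge cj^3$. Then $|a(x,y)|\ge cj$.

(ii) Given $q\ge2$, take an interval $I$ of $q$ integers. Let it be followed by
disjoint intervals $B_k$, $k\in I$, and then by disjoint intervals $B_k'$,
$k\in I$, all of length $2^q$. Put $f_k(s)=2^{-q/2}\sum_{n\in B_k}\xi_ne^{ins}$,
define $\tilde f_k$ from $B_k'$ in the same way, and let
\[
 P_q(r,s,t)=q^{-1}\sum_{k\in I}\xi_ke^{ikr}f_k(s)\tilde f_k(t).
\]
Consider first Rademacher variables. Up to a unimodular factor in each
coordinate, $f=(f_k)_{k\in I}$ is a $\C^q$-valued trigonometric polynomial of
degree less than $2^q$. By Bernstein's inequality, $\sup_s\|f(s)\|_2$ is
comparable to a maximum over $C2^q$ points and $5^{2q}$ unit vectors. The
subgaussian bound then gives $\E\sup_s\|f(s)\|_2\le C\sqrt q$. By the
Cauchy--Schwarz inequality and independence, $\E\|P_q\|\le C$.

For Gaussian variables, condition on $(\xi_k)_{k\in I}$ and select the $k$ with
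the largest $|\xi_k|$. Integrating out the other blocks and using the lower
bound in \eqref{eq:SZ}, we get
\[
 \E\|P_q\|\ge q^{-1}(c\sqrt q)^2\,\E\max_{k\in I}|\xi_k|\ge c\sqrt{\log q}.
\]
Now form $\sum_jj^{-2}P_{q_j}$ on successive disjoint sets of indices, with
$\log q_j\ge j^6$. For Rademacher variables it converges absolutely in
$L^1(P;C(G^3))$. The partial sums over $n\le N$ are conditional expectations of
the limit, so they converge uniformly a.s. For Gaussian variables, Jensen's
inequality shows that the expected supremum over a countable dense set is at
least $cj$ for every $j$. By Lemma~\ref{lem:int}(ii) that supremum is a.s.\
infinite.
\end{proof}

The rest of the section is devoted to Lemma~\ref{lem:key}. Write
$y(u)=(y_n(u))_{n\le N}$. By symmetry we may insert the signs $\eps_n$ in all
three expectations. So we put
\[
 M=\E\max_u|\ip{\eps}{y(u)}|+\max_u\E\sup_t|\ip{\eps}{y(u)\chi(t)}|,
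\]
and we may assume that $0<M<\infty$. For $z\in\C^N$ and $s>0$ let
\[
 \ph_s(z)=\sum_n\min(1,|z_n|^2/s^2).
\]
This is non-increasing in $s$ and depends only on the $|z_n|$. Moreover,
\begin{equation}\label{eq:phi}
 \ph_s\Big(\sum_{j\le k}z^j\Big)\le k\sum_{j\le k}\ph_s(z^j),\qquad
 \int_0^\infty\ph_s(z)\,ds=2\|z\|_1.
\end{equation}
On $[0,1]$ we have $e^x\le1+2x$ and $e^{-x}\le1-x/2$. Hence, if $z$ has
independent coordinates,
\begin{equation}\label{eq:exp}
 \E e^{\ph_s(z)}\le e^{2\E\ph_s(z)},\qquad
 \E e^{-\ph_s(z)}\le e^{-\E\ph_s(z)/2}.
\end{equation}
For a probability $\mu$ on $T$ define
\begin{align*}
 L_\mu(u,s)&=-\log\int_T\exp\big(-\E\ph_s(y(u)-y(v))\big)\,\mu(dv),\\
 L_G(u,s)&=-\log\int_G\exp\big(-\E\ph_s(y(u)(\chi(t)-1))\big)\,\lambda(dt).
\end{align*}
Both are non-negative and non-increasing in $s$. The next lemma is a version of
lower bounds from \cite{BM} and \cite[Chapters~7 and~11]{Tal}. We prove it in
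the form that we need.

\begin{lemma}\label{lem:meas}
There is a probability $\mu$ on $T$ such that, for every $u\in T$,
\[
 \int_0^\infty\big(L_\mu(u,s)+L_G(u,s)\big)\,ds\le CM.
\]
\end{lemma}

\begin{proof}
Put $J_\mu(u)=\int_0^\infty L_\mu(u,s)\,ds$. We first prove that, for every $u$
and every probability $\nu$ on $T$,
\begin{equation}\label{eq:two}
 \int_0^\infty L_G(u,s)\,ds\le C\,\E\sup_t|\ip{\eps}{y(u)\chi(t)}|,\qquad
 \int J_\nu\,d\nu\le C\,\E\max_v|\ip{\eps}{y(v)}|.
\end{equation}
In either definition above, Jensen's inequality and \eqref{eq:exp} give
\[
 -\log\int e^{-\E\ph}\le-2\log\int e^{-\E\ph/2}
 \le-2\log\E\int e^{-\ph}\le2\,\E\Big(-\log\int e^{-\ph}\Big).
\]
So it suffices to prove \eqref{eq:two} for non-random $y$.

Let $b=y(u)$. Since $\ph_s(b(\chi(t)-1))\le d_b(t)^2/s^2$, we have
$L_G(u,s)\le4\|b\|_2^2/s^2$ for all $s$, and $L_G(u,s)\le2^{l+1}$ for
$s\ge2^{-l/2}r_l(b)$. Therefore
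\[
 \int_0^\infty L_G(u,s)\,ds\le6\|b\|_2+\sum_{l\ge1}2^{l+1}2^{-(l-1)/2}r_{l-1}(b)
 \le C\,\I(b),
\]
and \eqref{eq:MP} gives the first bound.

For the second, let $B=\E\max_v|\ip{\eps}{y(v)}|$. We apply the Bernoulli
theorem \cite[Theorem~1.1]{BL} and Talagrand's majorizing measure theorem
\cite[Chapter~2]{Tal} to the real and imaginary parts. They provide a
decomposition $y=y'+y''$ and increasing partitions $\mathcal A_l$ of $T$, with
$\mathcal A_0=\{T\}$ and $|\mathcal A_l|\le4^{2^l}$, such that
\[
 \|y'(u)\|_1\le CB,\qquad\sum_{l\ge0}2^{l/2}\rho_l(u)\le CB\qquad(u\in T).
\]
Here $\rho_l(u)$ is the $\ell^2$-diameter of the image under $y''$ of the cell
$A_l(u)\in\mathcal A_l$ containing $u$.

For $s>0$ let $l=l(s,u)$ be the least index with $\rho_l(u)\le2^{l/2}s$, and let
$A=A_l(u)$. For fixed $s$ these sets form a partition of $T$, because
$l(s,\cdot)$ is constant on each of them. If $\nu(\{u\})>0$, then Jensen's
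inequality on $A$ and \eqref{eq:phi} give
\[
 L_\nu(u,s)\le\log\frac1{\nu(A)}+\frac{3\rho_l(u)^2}{s^2}
 +3\ph_s(y'(u))+\frac3{\nu(A)}\int_A\ph_s(y'(v))\,\nu(dv).
\]
We integrate with respect to $\nu(du)\,ds$. By the partition property and
\eqref{eq:phi}, the last two terms contribute $12\int\|y'\|_1\,d\nu\le CB$. On
$\{l(s,u)=0\}$ the first two contribute at most $3\rho_0\le CB$. For $l\ge1$,
the set $\{s:l(s,u)=l\}$ has length at most
$2^{-(l-1)/2}\rho_{l-1}(u)\le CB2^{-l}$. On this set the first two terms are
bounded by
\[
 5\cdot2^l+e^{-2^{l+1}}/\nu(A_l(u)).
\]
The second summand has $\nu$-integral at most $e^{-2^{l+1}}|\mathcal A_l|\le1$.
Summing over $l$ gives at most $CB$, and \eqref{eq:two} follows.

Thus $\int J_\nu\,d\nu\le C_1M$ for all $\nu$, with $C_1$ universal. The map
$\mu\mapsto J_\mu(u)$ is convex, and it is finite for strictly positive $\mu$.
So the set of $f\in\R^T$ that dominate $J_\mu$ for some strictly positive
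probability $\mu$ is convex and non-empty. Suppose that it does not meet
$\{f:\max f<3C_1M\}$. By separation there is a probability $\nu$ with
$\int J_\mu\,d\nu\ge3C_1M$ for all such $\mu$. Let $\mu$ be the average of $\nu$
and the uniform distribution. Then
$\int J_\mu\,d\nu\le2\int J_\mu\,d\mu\le2C_1M$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:chain}
There are non-random maps $\pi_l\colon T\to T$, $l\ge1$, and non-random numbers
$\tau_l(u)>0$, $l\ge0$, with $\tau_0=4M$, such that the following holds. Put
$y^0(u)=0$ and $y^l(u)=y(\pi_lu)$ for $l\ge1$. Then for every $u\in T$:
\begin{enumerate}
\item[(a)] $\sum_l2^l\tau_l(u)\le CM$, and as $u$ varies the pair
$(\pi_lu,\tau_l(u))$ takes at most $e^{C2^l}$ values;
\item[(b)] $\E\ph_{\tau_l(u)}(y(u)-y^l(u))\le2^{l+3}$ for $l\ge0$, and
$\E\sum_n|y_n(u)|1_{\{|y_n(u)|>\tau_0\}}\le4M$;
\item[(c)] for $l\ge1$ the set
\[
 G_l(u)=\{t\in G:\E\ph_{\tau_l(u)}(y^l(u)(\chi(t)-1))\le68\cdot2^l\}
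\]
has Haar measure at least $\frac12e^{-2^l}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L=L_\mu+L_G$, with $\mu$ from Lemma~\ref{lem:meas}. For $l\ge1$ let
$\tau_l(u)$ be the least positive integer multiple $s$ of $4^{-l}M$ with
$L(u,s)\le2^l$. Then $\tau_l(u)-4^{-l}M$ is at most the length of
$\{s:L(u,s)>2^l\}$, so
\[
 \sum_{l\ge1}2^l\tau_l(u)\le M+2\int_0^\infty L(u,s)\,ds\le CM.
\]
In particular $\tau_l$ takes at most $C2^l$ values. By the definition of $L$,
the sets
\begin{align*}
 B_l(u)&=\{v\in T:\E\ph_{\tau_l(u)}(y(u)-y(v))\le2^{l+1}\},\\
 B_l'(u)&=\{t\in G:\E\ph_{\tau_l(u)}(y(u)(\chi(t)-1))\le2^{l+1}\}
\end{align*}
have measure at least $e^{-2^l}-e^{-2^{l+1}}\ge\frac12e^{-2^l}$ under $\mu$ and
$\lambda$ respectively.

Go through $T$ in order of increasing $\tau_l$, and keep a point if its set
$B_l$ is disjoint from those of the points already kept. At most $2e^{2^l}$
points are kept. For each $u$ there is a kept point $\pi_lu$ with
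$\tau_l(\pi_lu)\le\tau_l(u)$ and $B_l(u)\cap B_l(\pi_lu)\ne\emptyset$. This
proves (a), and by \eqref{eq:phi} it proves the first part of (b) for $l\ge1$.
Since $|\chi_n(t)-1|\le2$, for $t\in B_l'(u)$ we have
\[
 \E\ph_{\tau_l(u)}(y^l(u)(\chi(t)-1))\le2\cdot2^{l+1}+8\cdot2^{l+3}=68\cdot2^l,
\]
which proves (c).

It remains to treat $l=0$. Khintchine's inequality gives $\E\|y(u)\|_2\le2M$, so
$P(\|y(u)\|_2\le\tau_0)\ge\frac12$. Hence
$\E e^{-\ph_{\tau_0}(y(u))}\ge1/(2e)$, and \eqref{eq:exp} yields
$\E\ph_{\tau_0}(y(u))\le4$. Finally, the events
$\Omega_n=\{|y_n(u)|>\tau_0\ge\max_{k\ne n}|y_k(u)|\}$ are disjoint, so by
independence
\[
 \tfrac12\sum_n\E|y_n(u)|1_{\{|y_n(u)|>\tau_0\}}
 \le\sum_n\E|y_n(u)|1_{\Omega_n}\le\E\|y(u)\|_2\le2M.\qedhere
\]
\end{proof}

The following truncation device, in the spirit of \cite[Chapter~9]{Tal} and
\cite[Theorem~3.1]{BL}, will be used twice.

\begin{lemma}\label{lem:trunc}
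Let $z,z^0,z^1,\ldots\in\C^N$ with $z^0=0$, and let $(\tau_l)_{l\ge0}$ be
positive and summable. For $l\ge1$ obtain $p^l$ from $z^l-z^{l-1}$ by setting to
zero the coordinates of modulus greater than $\tau_{l-1}+\tau_l$. Then
\[
 \Big\|z-\sum_{l\ge1}p^l\Big\|_1\le\sum_n|z_n|1_{\{|z_n|>\tau_0\}}
 +2\sum_{k\ge0}\ph_{\tau_k}(z-z^k)\sum_{l\ge\max(k-1,0)}\tau_l.
\]
\end{lemma}

\begin{proof}
Fix $n$ and let $k$ be the first index with $|z_n-z_n^k|>\tau_k$. For
$1\le l<k$ we have $p_n^l=z_n^l-z_n^{l-1}$. So the error $|z_n-\sum_lp_n^l|$ is
zero if no such $k$ exists. If $k=0$ it is at most $|z_n|+2\sum_l\tau_l$. If
$k\ge1$ it is at most
\[
 \tau_{k-1}+\sum_{l\ge k}(\tau_{l-1}+\tau_l)=2\sum_{l\ge k-1}\tau_l.
\]
A given $k$ occurs for at most $\ph_{\tau_k}(z-z^k)$ indices $n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
We use the objects of Lemma~\ref{lem:chain}. For $l\ge1$ put
\[
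 \sigma_l(u)=\tau_{l-1}(u)+\tau_l(u),\qquad\Delta^l(u)=y^l(u)-y^{l-1}(u).
\]
Let $p^l(u)$ be $\Delta^l(u)$ with the coordinates of modulus greater than
$\sigma_l(u)$ set to zero, and define
\[
 w(u)=\sum_{l\ge1}p^l(u),\qquad h(u)=y(u)-w(u).
\]
Lemma~\ref{lem:trunc}, together with (a) and (b), gives
\begin{equation}\label{eq:h}
 \max_u\E\|h(u)\|_1\le CM.
\end{equation}
The main step is to prove that
\begin{equation}\label{eq:w}
 \E\sup_{u,t}|\ip{\eps}{w(u)\chi(t)}|\le CM.
\end{equation}

Let $\Lambda\ge1$ be the least number such that, for all $l\ge1$ and $u\in T$,
both
\begin{equation}\label{eq:Lam}
 \ph_{\sigma_l(u)}(\Delta^l(u))\quad\text{and}\quad
 \frac1{\lambda(G_l(u))}\int_{G_l(u)}
 \ph_{\tau_l(u)}\big(y^l(u)(\chi(t)-1)\big)\,\lambda(dt)
\end{equation}
are at most $\Lambda2^l$. By (b), the definition of $G_l(u)$, \eqref{eq:exp} and
Jensen's inequality, the exponential of each variable in \eqref{eq:Lam} has mean
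at most $e^{C2^l}$. By (a) there are at most $e^{C2^l}$ distinct such variables
at level $l$. Hence $P(\Lambda>x)\le\sum_{l\ge1}e^{(C-x)2^l}$ for $x\ge1$, and
so $\E\Lambda\le C$.

Now fix $y_1,\dots,y_N$ with $\Lambda<\infty$. For $l\ge0$ let $\theta_l(u)$ be
the least integer multiple of $4^{-l}M$ that is at least
\[
 \tau_l(u)+2^{-l/2}\sum_{k>l}2^{k/2}\sigma_k(u).
\]
Changing the order of summation and using (a), we get
$\sum_l2^l\theta_l(u)\le CM$. So $\theta_l$ takes at most $C2^l$ values. Also,
every coordinate of $w(u)$ has modulus at most $\theta_0(u)$.

By the first bound in \eqref{eq:Lam}, we have
$\|p^k(u)\|_2\le(\Lambda2^k)^{1/2}\sigma_k(u)$, and $\Delta^k(u)-p^k(u)$ has at
most $\Lambda2^k$ non-zero coordinates. Consider the identity
\[
 w(u)-y^l(u)=\sum_{k>l}p^k(u)-\sum_{1\le k\le l}\big(\Delta^k(u)-p^k(u)\big).
\]
The first sum has $\ell^2$-norm at most $(\Lambda2^l)^{1/2}\theta_l(u)$, and the
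second has at most $2\Lambda2^l$ non-zero coordinates. Therefore
\begin{equation}\label{eq:app}
 \ph_{\theta_l(u)}(w(u)-y^l(u))\le3\Lambda2^l,\qquad l\ge0.
\end{equation}

We turn to the group variable. For $l\ge1$, the second bound in \eqref{eq:Lam},
Markov's inequality and (c) show that
\[
 A=\{t\in G_l(u):\ph_{\tau_l(u)}(y^l(u)(\chi(t)-1))\le2\Lambda2^l\}
\]
has measure at least $\frac14e^{-2^l}$. A maximal family of disjoint translates
of $A$ gives a set $\mathcal N$ of at most $4e^{2^l}$ points with
$G=\mathcal N+A-A$. We choose $\mathcal N$ to depend on $u$ only through
$(\pi_lu,\tau_l(u))$. Given $t\in G$, write $t=t_l+r-r'$ with $t_l\in\mathcal N$
and $r,r'\in A$. Then $|\chi_n(t)-\chi_n(t_l)|=|\chi_n(r)-\chi_n(r')|$, so
\[
 \ph_{\tau_l(u)}\big(y^l(u)(\chi(t)-\chi(t_l))\big)\le8\Lambda2^l.
\]
Put $z=w(u)\chi(t)$, $z^0=0$ and $z^l=y^l(u)\chi(t_l)$. Combining the last
estimate with \eqref{eq:app} gives
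\[
 \ph_{\theta_l(u)}(z-z^l)\le22\Lambda2^l,\qquad l\ge0.
\]
Apply Lemma~\ref{lem:trunc} with the numbers $\theta_l(u)$, and call the
truncated increments $q^l$. We obtain
\[
 \Big\|z-\sum_{l\ge1}q^l\Big\|_1\le C\Lambda M,\qquad
 \|q^l\|_2\le C(\Lambda2^l)^{1/2}\big(\theta_{l-1}(u)+\theta_l(u)\big).
\]
As $(u,t)$ varies, $q^l$ takes at most $e^{C2^l}$ values. Let $R$ be the
supremum of $|\ip{\eps}{q^l}|/(2^{l/2}\|q^l\|_2)$ over all $l\ge1$ and all
non-zero values of $q^l$. Hoeffding's inequality and a union bound give
$\E_\eps R\le C$. Consequently
\[
 \E_\eps\sup_{u,t}|\ip{\eps}{w(u)\chi(t)}|
 \le C\Lambda M+C\Lambda^{1/2}\,\E_\eps R\,\max_u\sum_l2^l\theta_l(u)
 \le C\Lambda M.
\]
Since $\E\Lambda\le C$, this proves \eqref{eq:w}.

It remains to move the maximum in \eqref{eq:h} inside the expectation, which we
do by the argument of Gin\'e and Zinn \cite{GZ}. The process $h_n(\cdot)$ is a
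function of $y_n$ alone, so these processes are independent. Symmetrization and
the comparison theorem \cite[Theorem~4.12]{LT} for the contraction
$x\mapsto|x|$, applied to the real and imaginary parts, give
\[
 \E\max_u\|h(u)\|_1\le2\max_u\E\|h(u)\|_1+8\,\E\max_u|\ip{\eps}{h(u)}|.
\]
The first term is at most $CM$ by \eqref{eq:h}. So is the second, by $h=y-w$,
the definition of $M$, and \eqref{eq:w} at $t=0$. Finally,
\[
 \E\sup_{u,t}|\ip{\eps}{y(u)\chi(t)}|
 \le\E\sup_{u,t}|\ip{\eps}{w(u)\chi(t)}|+\E\max_u\|h(u)\|_1\le CM.\qedhere
\]
\end{proof}

\end{document}
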